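\documentclass[a4paper,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thmintro}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\RP}{\mathbb{R}P}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\x}{\underline{x}}
\newcommand{\y}{\underline{y}}
\newcommand{\z}{\underline{z}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\spin}{sp}

\begin{document}

\title[A short proof of the Brugall\'e--Georgieva formula]
{A short proof of the Brugall\'e--Georgieva formula for Gromov-Witten-Welschinger invariants of $\CP^3$}
\author{Claude}
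\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14P05, 14N10; Secondary 14N35, 14P25}
\keywords{Welschinger invariants, Gromov-Witten invariants, quadrics, normal bundles}

\begin{abstract}
E. Brugall\'e and P. Georgieva expressed the Welschinger and Gromov-Witten invariants of $\CP^3$ with point constraints in terms of those of $\CP^1\times\CP^1$. We give a short proof of their formulas. We keep J. Koll\'ar's specialisation of the points to an elliptic quartic, and obtain both transversality and the signs from an explicit splitting of the normal bundle of a rational curve lying on a quadric.
\end{abstract}
\maketitle

J.-Y. Welschinger showed how to attach signs to real rational curves in surfaces \cite{Wel1} and in convex threefolds \cite{Wel2} so that their count through a real configuration of points is invariant. The two kinds of signs look quite different: the first records isolated real nodes, while the second involves a spin structure and the holomorphic normal bundle. Following a suggestion of Koll\'ar \cite{Kol}, Brugall\'e and Georgieva \cite{BG} nevertheless reduced the invariants of $\CP^3$ to those of $\CP^1\times\CP^1$. Their method was extended to other real del Pezzo threefolds in \cite{Din,Ngu}; see also \cite{Zah} for complex counts. The purpose of this note is to give a simpler proof of the two theorems of \cite{BG}.

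\medskip
Projective spaces carry the usual complex conjugation, and $\CP^1\times\CP^1$ carries the product real structure. A curve in $\CP^1\times\CP^1$ has bidegree $(a,b)$ if its class is $aD_1+bD_2$, where $D_1=\CP^1\times\{pt\}$ and $D_2=\{pt\}\times\CP^1$.

Let $W_{\RP^3}(d,l)$ be the signed number of real rational curves of degree $d$ through a generic real configuration of $2d$ points of $\CP^3$ having exactly $l$ pairs of conjugate non-real points. Let $W_{\RP^1\times\RP^1}((a,b),l)$ be the analogous number for bidegree $(a,b)$ and $2(a+b)-1$ points of $\CP^1\times\CP^1$. The signs are recalled in Section \ref{sec:signs}.

\begin{thmintro}[{\cite[Theorem 1]{BG}}]\label{thm:real}
If $d\ge1$ is odd and $0\le l\le d-1$, then
$$W_{\RP^3}(d,l)=\sum_{\substack{a+b=d\\ 0\le a<b}}(-1)^a(d-2a)\,W_{\RP^1\times\RP^1}((a,b),l).$$
\end{thmintro}

The same argument gives the complex formula, in which $GW$ stands for the number of all complex rational curves through a generic configuration of the same size.

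\begin{thmintro}[{\cite[Theorem 2]{BG}}]\label{thm:complex}
If $d\ge 1$, then
$$GW_{\CP^3}(d)=\sum_{\substack{a+b=d\\ 0\le a<b}}(d-2a)^2\,GW_{\CP^1\times\CP^1}(a,b).$$
\end{thmintro}

Like \cite{BG}, we start from Koll\'ar's observation \cite[Proposition 3]{Kol}. When the points lie on an elliptic quartic $E$, the curves to be counted lie on quadrics containing $E$, and these quadrics are found by dividing by $b-a=d-2a$ in $\Pic(E)$. The difficulty is then to show that each curve counts once, and to compare its two signs. In \cite[Section 3]{BG}, the first point rests on a non-splitting theorem of Griffiths and Harris \cite{GH}, extended to immersions. For the second, one must find in which direction the quadric twists around the curve, relative to a splitting of the normal bundle that is only known to exist. This is done there by deforming the curve to first order in the pencil of quadrics and following one of its intersection points with $E$.

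Our main point is that the splitting can be written down. If the curve is parametrised by $F(t)=p(t)\otimes q(t)\in\C^2\otimes\C^2$, then the splitting is given by the two linear forms
$$\xi=\langle p'\otimes q-p\otimes q',\,\cdot\,\rangle,\qquad \eta=t\xi+(b-a)\langle F,\,\cdot\,\rangle,$$
where $\langle\cdot,\cdot\rangle$ is the bilinear form of the quadric. They satisfy
$$\xi\wedge\eta=(b-a)\det(F,F',\cdot,\cdot).$$
The non-vanishing of $b-a$ gives transversality, and its sign gives the direction of twisting. Neither \cite{GH} nor any deformation in the pencil is needed. There are two further simplifications. A count of the zeros of one map from a disc to $\R^2$ replaces the two arguments of \cite{BG} that smooth the real nodes and analyse the resulting circles on a torus. A single dimension count over the whole pencil replaces both Koll\'ar's exclusion of reducible curves and the choice of generic points in two stages in \cite[Section 4]{BG}.

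The idea of comparing the signs through the framing given by the quadric and the rotation number of the real curve is due to \cite{BG}. Describing the normal bundle of a rational curve by polynomial relations on $F$ and $F'$ is a classical device; see \cite{GS}. We use no result of \cite{BG} or \cite{Kol}. Apart from textbook material, we rely only on the definition and invariance of the numbers $W$ and $GW$, and on basic properties of stable maps \cite{FP}.

\medskip
Section \ref{sec:signs} describes the two signs, and Section \ref{sec:elliptic} the quadrics through an elliptic quartic. The splitting and the comparison of signs are in Section \ref{sec:quadric}. Both theorems are proved in Section \ref{sec:proof}, and Section \ref{sec:example} contains an example.

\section{Welschinger signs}\label{sec:signs}

We write $t$ for the affine coordinate on $\CP^1$.

\subsection{Signs in $\CP^1\times\CP^1$}\label{sec:w2}
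A general irreducible rational curve of given bidegree is nodal (see for instance \cite{Vak}), and hence so are those through a generic configuration. A real node of a real curve $C$ is \emph{elliptic} if conjugation exchanges its two branches. If $C$ has $m(C)$ elliptic nodes, its contribution to $W_{\RP^1\times\RP^1}((a,b),l)$ is $(-1)^{m(C)}$. The total does not depend on the generic configuration \cite{Wel1}.

Identify $\RP^1$ with $\R/\pi\Z$ by the angle $\arctan t$. For a real algebraic map $u:\CP^1\to\CP^1$, let $\dot u:\RP^1\to\R$ be the derivative of $u_{|\RP^1}$, with source and target both measured by this angle. The velocity $(\dot u_1,\dot u_2)$ of a real immersion $f=(u_1,u_2):\CP^1\to\CP^1\times\CP^1$ is a loop in $\R^2\setminus\{0\}$, whose winding number we call $r(f)$.

The following is \cite[Lemma 1.1]{BG}. Our proof uses one half of the complex curve, as is customary in the theory of complex orientations (compare \cite{Vir}).

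\begin{lemma}\label{lem:rotation}
If $f$ is a real normalisation of a nodal curve $C$, then $r(f)\equiv m(C)\bmod 2$.
\end{lemma}
\begin{proof}
The height function $\rho(t)=\operatorname{Im}t/(1+|t|^2)$ is smooth on the sphere $\CP^1$. Its zero set is $\RP^1$, along which $d\rho\ne0$. Since $\rho\circ u_i$ vanishes on $\RP^1$, the map
$$\Phi=\Big(\frac{\rho\circ u_1}{\rho},\frac{\rho\circ u_2}{\rho}\Big)$$
extends smoothly to the closed disc $\{\rho\ge0\}$. By l'H\^opital's rule its components on the boundary are $u_i'(t)(1+t^2)/(1+u_i(t)^2)=\dot u_i$.

The zeros of $\Phi$ are therefore the interior points $t$ at which $f(t)$ is real, that is, $f(t)=f(\bar t)$. There is exactly one for each elliptic node. At such a node the tangent line of a branch differs from its conjugate, so it contains no non-zero real vector. The branch is thus transverse to $\RP^1\times\RP^1$, which means that the zero of $\Phi$ is non-degenerate. The winding number $r(f)$ of $\Phi$ along the boundary is then a sum of $m(C)$ terms equal to $\pm1$.
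\end{proof}

\subsection{Signs in $\CP^3$}\label{sec:w3}
We recall the definition of \cite[Section 2.2]{Wel2}. Fix an orientation of $\RP^3$ and a compatible trivialisation of $T\RP^3$. Let $f:\CP^1\to\CP^3$ be an immersion of degree $d$. Its normal bundle $\N=f^*T\CP^3/T\CP^1$ has degree $4d-2$, and $f$ is called \emph{balanced} if there is an isomorphism
$$(\xi,\eta):\N\longrightarrow\OO(2d-1)\oplus\OO(2d-1).$$
Over the affine line we trivialise $\OO(2d-1)$ in the standard way, and regard $\xi$ and $\eta$ as coordinates on the fibres of $\N$.

Suppose that $f$ is real, and let $L\subset\N$ be a real line subbundle of even degree, so that $\R L$ is trivial. Choose a frame of $T\RP^3$ along the loop $f_{|\RP^1}$ whose first vector is tangent to the loop and whose second vector projects into $\R L$. The trivialisation turns this frame into a loop in $GL_3(\R)$, each component of which has fundamental group $\Z/2\Z$. Put $\sigma(L)=1$ if that loop is contractible and $\sigma(L)=-1$ otherwise. Two such frames differ by a loop of triangular matrices, so they give the same value.

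Now let $f$ be real and balanced, and take $(\xi,\eta)$ real. Put $o(\xi,\eta)=1$ if the bases $(f'(t),v,w)$ of $T\RP^3$ with $(\xi\wedge\eta)(v,w)>0$ are positive, and $o(\xi,\eta)=-1$ if they are negative. The subbundles
$$L_+=\{\eta=t\xi\}\qquad\text{and}\qquad L_-=\{\eta=-t\xi\}$$
have degree $2d-2$. As $t$ runs through $\R$, their real fibres make half a turn in opposite directions, so $\sigma(L_-)=-\sigma(L_+)$. Welschinger's sign $\spin(f)$ is the value of $\sigma$ on the one that turns positively for the orientation of $\RP^3$. This is $L_+$ if $o(\xi,\eta)=1$ and $L_-$ otherwise. In both cases
\begin{equation}\label{eq:def}
\spin(f)=o(\xi,\eta)\,\sigma(L_+).
\end{equation}
The sign depends only on the curve, and it is locally constant in families of real balanced immersions. In particular all real lines have the same sign. Following the convention of \cite{BG}, we take a trivialisation for which this sign is $+1$.

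The curves through a generic configuration are balanced, and for $l\le d-1$ the number $W_{\RP^3}(d,l)$ is the sum of the signs of the real ones. It does not depend on the generic configuration \cite{Wel2}.

\section{An elliptic quartic and its pencil of quadrics}\label{sec:elliptic}

Everything in this section is classical.

\subsection{Division in the Picard group}\label{sec:division}
Let $E$ be the real elliptic curve $y^2=x^3+x$, with origin $O$. The group $E$ is a two-dimensional torus, and $\R E$ is a single circle. The map $P\mapsto P+(k-1)O$ identifies $E$ with the set $\Pic_k(E)$ of divisor classes of degree $k$, compatibly with conjugation. Hence, for $n\ge1$ and $c\in\Pic_{2n}(E)$, the equation $nA=c$ has $n^2$ solutions $A\in\Pic_2(E)$. If $c$ is real, exactly $n$ of them are real.

\subsection{Marked quadrics}\label{sec:pencil}
Embed $E$ in $\CP^3$ by the complete linear system of $h=4O$. The quadrics containing $E$ form a pencil $\Q$, any two members of which meet transversally along $E$ and nowhere else. As $E$ lies in no plane, a singular member is a cone over a smooth conic, with vertex outside $E$.

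A \emph{marking} of a smooth quadric $Q\in\Q$ is an ordering $(D_1,D_2)$ of its two rulings. It determines a class $A=D_1|_E\in\Pic_2(E)$, and then $D_2|_E=h-A$. A divisor $C$ of bidegree $(a,b)$ on $Q$ therefore satisfies
\begin{equation}\label{eq:class}
C|_E=bh-(b-a)A\quad\text{in }\Pic(E).
\end{equation}

\begin{lemma}\label{lem:marked}
Each $A\in\Pic_2(E)$ with $2A\ne h$ comes from a unique marked quadric $Q_A\in\Q$. If $A$ is real, then $Q_A$ is the Segre image of $\CP^1\times\CP^1$ in suitable real coordinates on $\CP^3$.
\end{lemma}
\begin{proof}
Take bases $(u_0,u_1)$ of $H^0(E,h-A)$ and $(v_0,v_1)$ of $H^0(E,A)$, real if $A$ is real. A non-trivial linear relation among the products $u_iv_j$ would read $u_0v=u_1w$, with $v,w\in H^0(E,A)$ non-zero. As $u_0$ and $u_1$ have no common zero, $u_0$ and $w$ would have the same divisor, contrary to $h-A\neq A$. So the four products form a basis of $H^0(E,h)$, that is, a system of coordinates on $\CP^3$. In these coordinates $E$ lies on the Segre quadric, and $D_1|_E=A$.

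Conversely, the first ruling of a marked quadric with $D_1|_E=A$ cuts out the whole pencil $|A|$. It therefore consists of the lines spanned by the divisors of $|A|$, which proves uniqueness.
\end{proof}

\section{Rational curves on a smooth quadric}\label{sec:quadric}

Let $(e_0,e_1)$ be the standard basis of $\C^2$. Give $V=\C^2\otimes\C^2$ the basis $e_{ij}=e_i\otimes e_j$, with dual coordinates $X_{ij}$. The bilinear form and the volume form
$$\langle v,w\rangle=v_{00}w_{11}+v_{11}w_{00}-v_{01}w_{10}-v_{10}w_{01},\qquad
\det=X_{00}\wedge X_{01}\wedge X_{10}\wedge X_{11}$$
are invariant under $SL_2(\C)\times SL_2(\C)$. We identify $\CP^3$ with $P(V)$ by any system of coordinates, and let $Q=\{[p\otimes q]\}$ be the Segre quadric. Its equation is $\langle v,v\rangle=0$.

Let $f:\CP^1\to Q$ be an immersion of bidegree $(a,b)$, and put $d=a+b$. Then $f=[F]$ with $F=p\otimes q$, where $p(t)$ and $q(t)$ are nowhere vanishing $\C^2$-valued polynomials of degrees $a$ and $b$. The normal bundle $\N$ of $f$ in $\CP^3$ is a quotient of $V\otimes\OO(d)$ by the Euler sequence, and its fibre at $t\in\C$ is $V/(\C F(t)+\C F'(t))$. Define three linear forms on $V$, depending on $t$, by
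$$\nu=\langle F,\,\cdot\,\rangle,\qquad \xi=\langle p'\otimes q-p\otimes q',\,\cdot\,\rangle,\qquad \eta=t\xi+(b-a)\nu.$$

\begin{prop}\label{prop:splitting}
These forms satisfy
\begin{equation}\label{eq:key}
\xi\wedge\eta=(b-a)\det(F,F',\cdot,\cdot).
\end{equation}
If $a\ne b$, then $(\xi,\eta)$ induces an isomorphism $\N\to\OO(2d-1)\oplus\OO(2d-1)$, so $f$ is balanced. Moreover, the normal bundle of $f$ in $Q$ is then $L_+=\{\eta=t\xi\}$.
\end{prop}
\begin{proof}
For \eqref{eq:key} it suffices to check that $\xi\wedge\nu=\det(F,F',\cdot,\cdot)$ at each $t\in\C$. By invariance we may assume that $p(t)=q(t)=e_0$. Let $\alpha$ and $\beta$ be the coefficients of $e_1$ in $p'(t)$ and $q'(t)$. Writing $*$ for coefficients that play no role, we have
$$F=e_{00},\quad F'=*\,e_{00}+\beta e_{01}+\alpha e_{10},\quad
\nu=X_{11},\quad \xi=*\,X_{11}+\beta X_{10}-\alpha X_{01}.$$
So both sides equal $(\beta X_{10}-\alpha X_{01})\wedge X_{11}$.

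The form $\xi$ has degree at most $d-1$ in $t$. So does $\eta$, because the coefficient of $t^d$ in $t(p'\otimes q-p\otimes q')$ is $a-b$ times that in $F$. Hence $(\xi,\eta)$ is a morphism $V\otimes\OO(d)\to\OO(2d-1)^{\oplus2}$ on all of $\CP^1$. If $a\ne b$, then by \eqref{eq:key} its kernel at each $t\in\C$ is exactly the plane $\C F(t)+\C F'(t)$. It therefore factors through a morphism $\N\to\OO(2d-1)^{\oplus2}$ which is invertible over $\C$. Both bundles have degree $4d-2$, so the determinant does not vanish at $\infty$ either.

Finally, the tangent plane of $Q$ at $f(t)$ is given by $\nu=0$, that is, by $\eta=t\xi$.
\end{proof}

\begin{cor}\label{cor:signs}
Suppose that the coordinates are real. Let $f$ be a real normalisation of a nodal rational curve $C\subset Q$ of bidegree $(a,b)$, with $a<b$ and $a+b$ odd. Then
$$\spin(f)=(-1)^{a}(-1)^{m(C)}.$$
\end{cor}
\begin{proof}
We first compute the two factors of \eqref{eq:def} for any real immersion $f=(u_1,u_2)$ into $Q$ with $a\ne b$. The volume form $\det$ orients $\RP^3$. Let $\varepsilon=\pm1$ according as this orientation is the chosen one or not. By \eqref{eq:key},
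$$o(\xi,\eta)=\varepsilon\sgn(b-a).$$

Let $\partial_1,\partial_2$ be the angular vector fields on the torus $\R Q$. Since $\RP^3$ is orientable, they extend to a frame $(\partial_1,\partial_2,n)$ of $T\RP^3$ along $\R Q$. This frame is a map $\R Q\to GL_3(\R)$, and so defines a homomorphism $\chi$ from $\pi_1(\R Q)=\Z^2$ to $\{\pm1\}$. The class of the loop $f_{|\RP^1}$ is congruent to $(a,b)$ modulo 2. As $L_+$ is the normal bundle of $f$ in $Q$, we may compute $\sigma(L_+)$ with the frame
$$(\dot u_1\partial_1+\dot u_2\partial_2,\ -\dot u_2\partial_1+\dot u_1\partial_2,\ n).$$
It makes $r(f)$ full turns about $n$ relative to $(\partial_1,\partial_2,n)$. Thus $\sigma(L_+)=\chi(a,b)(-1)^{r(f)}$, and
$$\spin(f)=\varepsilon\chi(a,b)\,\sgn(b-a)\,(-1)^{r(f)}.$$

The real lines of both rulings have $\spin=1$ and $r=0$. This forces $\varepsilon\chi(0,1)=1$ and $\varepsilon\chi(1,0)=-1$. If $a+b$ is odd, then $(a,b)$ is congruent to $(0,1)$ or $(1,0)$ modulo 2, so $\varepsilon\chi(a,b)=(-1)^a$. We conclude by Lemma \ref{lem:rotation}.
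\end{proof}

\section{Proofs of Theorems \ref{thm:real} and \ref{thm:complex}}\label{sec:proof}

By a \emph{rational cycle} we mean an effective 1-cycle with connected support and rational components, such as the image cycle of a stable map of genus 0. For $\x=(x_1,\dots,x_{2d})\in E^{2d}$, let $\CC(\x)$ be the set of rational cycles of degree $d$ in $\CP^3$ through $\x$. We also write $\x$ for the class of $x_1+\dots+x_{2d}$ in $\Pic(E)$.

We call $\x$ \emph{general} if
\begin{enumerate}
\item[(i)] its points are distinct and $2\x\ne dh$;
\item[(ii)] every reduced cycle of $\CC(\x)$ that lies on a smooth quadric of $\Q$ is irreducible and nodal.
\end{enumerate}

\begin{lemma}\label{lem:general}
For $0\le l\le d-1$, there is a general real configuration with exactly $l$ conjugate pairs and with $x_{2d}$ real.
\end{lemma}
\begin{proof}
On a smooth quadric, the irreducible rational curves of bidegree $(a,b)$ are given by pairs of rational functions up to reparametrisation. When they exist, they thus form an irreducible family of dimension $(2a+1)+(2b+1)-3=2(a+b)-1$, whose general member is nodal. So the reduced rational cycles of degree $d$ that are reducible or not nodal depend on at most $2d-2$ parameters, and on at most $2d-1$ when the quadric moves in $\Q$. Each of them meets $E$ in a finite set. Hence (ii), like (i), holds outside a proper Zariski closed subset of $E^{2d}$.

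Equip $E^{2d}$ with the real structure that conjugates all points and exchanges $x_{2i-1}$ with $x_{2i}$ for $i\le l$. This variety is smooth and irreducible and has real points, so its real points are Zariski dense.
\end{proof}

Fix a general $\x$, and put $\y=(x_1,\dots,x_{2d-1})$. For $0\le a<b$ with $a+b=d$, let
$$S_a=\{A\in\Pic_2(E)\ :\ (b-a)A=bh-\x\}.$$
If $A\in S_a$, then $(b-a)(h-2A)=2\x-dh\ne0$, so $Q_A$ is defined. Let $\CC_{a,A}(\y)$ be the set of rational cycles of bidegree $(a,b)$ on $Q_A$ through $\y$. The next statement is a form of \cite[Proposition 3]{Kol}.

\begin{prop}\label{prop:decomposition}
There is a disjoint decomposition
$$\CC(\x)=\bigsqcup_{0\le a<d/2}\ \bigsqcup_{A\in S_a}\CC_{a,A}(\y).$$
Each element of this set is a reduced irreducible nodal curve, smooth at the points of $\x$.
\end{prop}
\begin{proof}
Let $C\in\CC(\x)$. No component of $C$ is $E$, so we can choose generators $\{P_0=0\}$ and $\{P_1=0\}$ of $\Q$ such that $P_0$ vanishes identically on no component of $C$. By B\'ezout's theorem, the $2d$ points of $\x$ account for the whole intersection of $C$ with $\{P_0=0\}$. Hence $C$ is reduced and smooth at these points, and $P_0$ has simple zeros there and no other zero on $C$. The function $P_1/P_0$ is then regular on the connected curve $C$, so it is constant. Thus $C$ lies on a unique quadric $Q\in\Q$, and $C|_E=\x$.

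If $Q$ were a cone, or if $C$ had bidegree $(d/2,d/2)$, then $2C$ would be linearly equivalent on $Q$ to $d$ times a plane section. This would give $2\x=dh$, contrary to (i). So $Q$ is smooth, and has exactly one marking for which the bidegree $(a,b)$ of $C$ satisfies $a<b$. By \eqref{eq:class} and Lemma \ref{lem:marked}, the curve $C$ belongs to exactly one of the sets $\CC_{a,A}(\y)$. It is irreducible and nodal by (ii).

Conversely, let $C\in\CC_{a,A}(\y)$ with $A\in S_a$. It cuts out on $E$ an effective divisor $x_1+\dots+x_{2d-1}+P$, whose class is $\x$ by \eqref{eq:class}. Distinct points of $E$ are not linearly equivalent, so $P=x_{2d}$ and $C\in\CC(\x)$.
\end{proof}

The configurations $\x$ and $\y$ need not be generic in $\CP^3$ and $Q_A$. The following standard criterion (compare \cite[Section 1.2]{Wel2}) shows that they still compute the invariants.

\begin{lemma}\label{lem:regular}
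Let $(Y,k)$ be $(\CP^3,2d)$ or $(\CP^1\times\CP^1,2d-1)$, let $\gamma$ be a curve class of total degree $d$, and let $\z$ consist of $k$ distinct points of $Y$. Suppose that every rational cycle of class $\gamma$ through $\z$ is reduced, irreducible and smooth at $\z$, and that it is balanced in the first case and nodal in the second. Then these curves number $GW_Y(\gamma)$. If $\z$ is real, with $l$ conjugate pairs and at least one real point, then the signs of the real ones add up to $W_{\R Y}(\gamma,l)$.
\end{lemma}
\begin{proof}
The space $\overline{\mathcal M}_{0,k}(Y,\gamma)$ of stable maps is projective, has the same dimension as $Y^k$, and is smooth at maps without automorphisms \cite[Theorem 2]{FP}. Consider its evaluation map to $Y^k$. By hypothesis, a stable map over $\z$ has a single non-contracted component, which normalises its image. There is no other component, since a contracted tree would have to carry two marked points. So the fibre over $\z$ is in bijection with our set of curves.

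At a point of this fibre, the kernel of the differential of the evaluation map consists of the sections of the normal bundle vanishing at the $k$ marked points. This kernel is zero, because the normal bundle is $\OO(k-1)^{\oplus2}$ in the first case and $\OO(k-1)$ in the second. Being proper, the evaluation map is therefore a trivial covering, possibly empty, over a neighbourhood of $\z$. A small generic perturbation of $\z$ thus preserves the number of curves. A real one also preserves which curves are real, and their signs.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:complex}]
Take a general $\x$. By Propositions \ref{prop:decomposition} and \ref{prop:splitting}, Lemma \ref{lem:regular} applies to $\x$ in $\CP^3$, and to $\y$ in each $Q_A$ with $A\in S_a$ and $\gamma=(a,b)$. Hence $|\CC(\x)|=GW_{\CP^3}(d)$ and $|\CC_{a,A}(\y)|=GW_{\CP^1\times\CP^1}(a,b)$. By Section \ref{sec:division} we have $|S_a|=(d-2a)^2$, and the decomposition of $\CC(\x)$ gives the formula.
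\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:real}]
Take $\x$ as in Lemma \ref{lem:general}. Both $\x$ and $\y$ are then real, with $l$ conjugate pairs and at least one real point, and Lemma \ref{lem:regular} applies to them as before. In particular, $W_{\RP^3}(d,l)$ is the sum of the signs $\spin$ of the real curves in $\CC(\x)$.

Conjugation maps $\CC_{a,A}(\y)$ to $\CC_{a,\bar A}(\y)$, so real curves occur only when $A$ is real. For real $A\in S_a$, Lemma \ref{lem:marked} allows us to apply Corollary \ref{cor:signs} to $Q_A$. The real curves of $\CC_{a,A}(\y)$ therefore contribute
$$(-1)^a\sum_{C}(-1)^{m(C)}=(-1)^a\,W_{\RP^1\times\RP^1}((a,b),l).$$
By Section \ref{sec:division}, the set $S_a$ has exactly $d-2a$ real elements. Summing over $a$ finishes the proof.
\end{proof}

\section{An example and further comments}\label{sec:example}

The twisted cubic $p=(1,t)$, $q=(1,t^2)$ has bidegree $(1,2)$, and the splitting of Proposition \ref{prop:splitting} is
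$$\xi=-t^2X_{00}-X_{01}+2tX_{10},\qquad \eta=-2tX_{01}+t^2X_{10}+X_{11}.$$
The curve is smooth, so its sign is $-1$ by Corollary \ref{cor:signs}. This agrees with the value $W_{\RP^3}(3,l)=-1$ in \cite[Table 1]{BG}.

The hypotheses of Theorem \ref{thm:real} enter as follows. The parity of $d$ is used only at the end of the proof of Corollary \ref{cor:signs}, where it lets the two rulings determine $\varepsilon\chi(a,b)$ although neither $\varepsilon$ nor $\chi$ has been computed. The bound $l\le d-1$ provides a real point on each real curve, and a real point of $\x$ that can be forgotten.

\end{document}
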